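\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\CM}{\mathit{CM}}

\title[Covariant constancy]{A short proof of covariant constancy for quantum Steenrod operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seidel and Wilkins showed that the quantum Steenrod operations of a closed weakly monotone symplectic manifold commute with the quantum connection. We give a shorter proof, in the same generality. One explicit family of Cauchy--Riemann equations slides quantum multiplication by a divisor from the input of the operation to its output. The three boundary terms of that family are the three terms of the covariant constancy equation.
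\end{abstract}

\maketitle

\section{Introduction}

Quantum Steenrod operations were proposed by Fukaya \cite{fukaya} and developed by Wilkins \cite{wilkins} and Seidel \cite{seidel-formal}. Seidel and Wilkins \cite{sw} promoted them to endomorphisms of equivariant quantum cohomology, and proved that these commute with the quantum connection. Their theorem is the standard tool for computing the operations, and a starting point for the comparison with $p$-curvature \cite{lee-resolutions, chen-exponential, pomerleano-seidel}. This note proves it by writing down the chain homotopy directly, without equivariant homological algebra and without an auxiliary cohomology operation.

\subsection{}
Let $(M^{2n},\omega)$ be a closed weakly monotone (semi-positive) symplectic manifold, and $p$ a prime. Let $\Lambda$ be the Novikov ring over $\bF_p$, whose monomials $q^A$ are indexed by spherical classes $A \in H_2(M;\bZ)$ with $A=0$ or $\omega(A)>0$. Write $\ast = \sum_A q^A \ast_A$ for the small quantum product, and $H^*(B\bZ/p;\bF_p) = \bF_p[[t,\theta]]$, with $|t|=2$ and $|\theta|=1$. For $a \in H^2(M;\bZ)$, the quantum connection acts on $H^*(M;\Lambda)[[t,\theta]]$ by
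\begin{equation}
\nabla_a = t\partial_a + a \ast{}, \qquad \partial_a q^A = (a\cdot A)\,q^A.
\end{equation}
Each $b \in H^*(M;\bF_p)$ determines a $\Lambda[[t,\theta]]$-linear endomorphism $Q\Sigma_b$ of that space, of degree $p|b|$. Its definition is recalled in Section \ref{sec:operations}.

\begin{theorem}[{\cite[Theorem 1.4]{sw}}] \label{th:main}
For all $a \in H^2(M;\bZ)$ and $b \in H^*(M;\bF_p)$, we have $\nabla_a\, Q\Sigma_b = Q\Sigma_b\, \nabla_a$.
\end{theorem}

\subsection{}
The operation $Q\Sigma_b$ has one coefficient $\Sigma^m_A \in \mathrm{End}(H^*(M;\bF_p))$ for each class $A$ and each cell $\Delta_m$ of $B\bZ/p = S^\infty/(\bZ/p)$. In terms of those, the theorem says that
\begin{equation} \label{eq:main}
\sum_{A_1+A_2=A} \Big( a \ast_{A_1} \Sigma^m_{A_2}(c) - \Sigma^m_{A_2}(a \ast_{A_1} c) \Big) = (a\cdot A)\, \Sigma^{m-2}_A(c),
\end{equation}
where the right hand side is zero for $m<2$.

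The proof rests on two observations. Let $\nu_w$, for $w = (w_0,w_1,\dots) \in S^\infty$, be the inhomogeneous term that defines $Q\Sigma_b$. Let $\mu$ be the one that defines quantum multiplication by $a$, and let $\Omega \subset M$ be dual to $a$. First, one can simply add the two terms, after pulling back $\mu$ by $z \mapsto z/v$:
\begin{equation} \label{eq:sum}
\bar\partial_J u = \nu_w + \mu_v, \qquad u(v) \in \Omega \qquad (v \in \bC^*).
\end{equation}
As $v \to 0$ or $v \to \infty$, this splits into the two compositions on the left of \eqref{eq:main}. Second, $v$ can be moved from $0$ to $\infty$ in a $\bZ/p$-invariant way, along the ray
\begin{equation}
w_0v \geq 0.
\end{equation}
This fails to be a ray only when $w_0=0$. That locus in $\Delta_m$ is a copy of $\Delta_{m-2}$. Over it, $v$ is unconstrained and counts the $a \cdot A$ intersections of $u$ with $\Omega$, which gives the right hand side of \eqref{eq:main}.

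\subsection{}
The proof in \cite{sw} goes through a further operation $Q\Pi_{a,b}$, defined by perturbation data on a family of curves over $\bC P^1$ with $p+2$ nodal fibres. The base is cut into cells, the resulting counts are assembled into a chain map on an equivariant complex, and a localisation relation is proved in that complex. None of these steps is needed here. See \cite{lee-flat} for an extension of the theorem to targets with a circle action, and \cite{wilkins-survey} for a survey. Related questions are treated for periodic cyclic homology in \cite{chen-ggm}, and in an abstract TQFT setting in \cite{seidel-tqft}. We know of no earlier proof for general weakly monotone $M$ that takes a different route.

Several ingredients are borrowed. From \cite{sw} we keep the extra point constrained to $\Omega$, the small perturbation argument for the divisor axiom, and the reduction of bubble trees to chains. Inserting a flow line at a node goes back to \cite{pss}. The underlying topological fact is that the divisor of the function $w_0v$ is null-homologous. In cellular form this is \cite[Lemma 2.2]{sw}, and it has relatives in Givental's graph spaces \cite{givental} and in the divisor relations of \cite{lee-pandharipande}. The shift map of $S^\infty$, and marked points confined to a ray, are familiar in equivariant Floer theory \cite{bourgeois-oancea, seidel-connections}. Our contribution is the family \eqref{eq:sum} over the parameter space $w_0v \geq 0$, which gives the whole identity at once, for even and odd $m$ alike.

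We use no result of \cite{sw} beyond the definition of $Q\Sigma_b$, which includes its independence of auxiliary choices. The standard analytic theorems that we need are stated in Section \ref{sec:moduli}.

\section{The parameter space}

This section contains the only topological computation in the proof.

\subsection{}
Let $\zeta = e^{2\pi i/p}$, and let $\tau(w) = \zeta w$ act on the unit sphere $S^\infty \subset \bC^\infty$. The standard cells are
\begin{equation}
\begin{aligned}
\Delta_{2k} &= \{ w_k \geq 0,\; w_j = 0 \text{ for } j>k\}, \\
\Delta_{2k+1} &= \{ w_k \in e^{i[0,2\pi/p]}\,\bR_{\geq 0},\; w_j = 0 \text{ for } j>k\}.
\end{aligned}
\end{equation}
They are oriented by the complex coordinates $(w_0,\dots,w_{k-1})$, followed by $\arg(w_k)$ in the odd case. Then
\begin{equation} \label{eq:cells}
\partial\Delta_{2k} = (1+\tau+\cdots+\tau^{p-1})\Delta_{2k-1}, \qquad
\partial\Delta_{2k+1} = (\tau-1)\Delta_{2k}.
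\end{equation}
The shift $s(w) = (0,w_0,w_1,\dots)$ commutes with $\tau$, and
\begin{equation}
\Delta_m \cap \{w_0=0\} = s\Delta_{m-2}.
\end{equation}
Cells of negative dimension are understood to be empty.

\subsection{}
For a cell $\Delta = \tau^j\Delta_m$, set
\begin{equation}
R(\Delta) = \{(w,v) \in \Delta \times \bC^* \;:\; w_0v \in \bR_{\geq 0}\}.
\end{equation}
Where $w_0 \neq 0$, we can write $v = e^{\rho}\,\bar w_0/|w_0|$ with $\rho \in \bR$, and we orient $R(\Delta)$ by $(\rho,w)$. Compactify it by adding $\Delta \times \{0,\infty\}$. Stratify the result according to the open cell that contains $w$, whether $w_0=0$, and whether $v$ is $0$, $\infty$ or neither.

\begin{lemma} \label{th:boundary}
The compactified $R(\Delta_m)$ has dimension $m+1$, and its oriented codimension one faces are
\begin{equation} \label{eq:boundary}
\Delta_m \times \{\infty\} \;-\; \Delta_m \times \{0\} \;-\; s\Delta_{m-2} \times \bC^* \;-\; R(\partial\Delta_m).
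\end{equation}
\end{lemma}

\begin{proof}
Away from $w_0=0$, the space is $[-\infty,\infty] \times \Delta_m$. This accounts for the first two terms and the last. Near $w_0=0$, with $v \in \bC^*$, write $w_0 = re^{i\alpha}$ and $v = e^{\rho - i\alpha}$. Then $(\rho,r,\alpha)$, followed by coordinates on $s\Delta_{m-2}$, form an oriented chart with boundary $r=0$. Since $d\rho \wedge dr \wedge d\alpha = d(-r) \wedge d\rho \wedge d\alpha$, the boundary is oriented by $(\rho,\alpha)$, which is opposite to the complex orientation in $v$. All remaining strata have dimension at most $m-1$.
\end{proof}

We also note that on each stratum with $v \in \bC^*$, either $v$ is a submersion, or the stratum lies over a $0$-cell and $v^p>0$. Hence, for the points $z_j = e^{\pi i(2j-1)/p}$,
\begin{equation} \label{eq:collision}
\text{the locus $v=z_j$ is empty or has codimension two in each stratum.}
\end{equation}

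\section{Moduli spaces} \label{sec:moduli}

This section sets up the equations, and checks that their solution spaces have the expected ends.

\subsection{}
Choose a compatible almost complex structure $J$, a Morse function $f$ and a metric. Let $\varphi_\ell$ be the flow of $\nabla f$. For a critical point $x$, the manifold $W^u(x)$ has codimension $|x|$, and $W^s(x)$ has dimension $|x|$. Represent $a$ by a closed oriented codimension two submanifold $\Omega$, the zero set of a transverse section of a line bundle.

A \emph{simple chain} of length $l \geq 1$ consists of simple $J$-holomorphic spheres $u_1,\dots,u_l$ with distinct images, such that $u_k(\infty) = u_{k+1}(0)$, up to reparametrisations fixing $0$ and $\infty$. Its endpoints are $u_1(0)$ and $u_l(\infty)$.

\begin{assumption} \label{th:generic}
(i) Simple spheres are regular, and the simple chains of length $l$ and total class $B$ form a manifold of dimension $2n+2c_1(B)-2l$.

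(ii) The flow is Morse--Smale. The (un)stable manifolds are transverse to $\Omega$. Each endpoint map on a space of simple chains is transverse to $\Omega$ and to the (un)stable manifolds.

(iii) For any two spaces of simple chains, the condition that a nonconstant flow segment (of variable length) leads from the end of the first chain to the start of the second is cut out transversally.
\end{assumption}

Part (i) holds for generic $J$ \cite[Theorem 6.2.6]{ms}. Together with weak monotonicity, it implies that every $J$-holomorphic sphere has $c_1 \geq 0$. The rest is finite-dimensional transversality. Choose $f$ so that its critical points are regular values of the endpoint maps. Then a generic metric will do, because changing the metric along a nonconstant flow segment moves its endpoint in any direction. Finally, take $\Omega$ generic.

\subsection{}
Let $C = \bC P^1$, with the rotation $\sigma(z) = \zeta z$ and the marked points $z_0=0$, $z_1,\dots,z_p$, $\infty$. An inhomogeneous term is a complex antilinear bundle map $TC \to TM$ over $C \times M$. Choose a smooth family $\nu = (\nu_w)_{w \in S^\infty}$ of such terms, vanishing on a fixed small neighbourhood of the marked points, with $\nu_{\tau w} = \sigma^*\nu_w$. (Only a finite-dimensional sphere of values of $w$ will matter at any one time.) Choose one more term $\mu$, vanishing on a fixed small neighbourhood of $\{0,1,\infty\}$, and let $\mu_v$ be its pullback by $z \mapsto z/v$. For critical points $x_0,\dots,x_p,x_\infty$, consider the incidence conditions
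\begin{equation} \label{eq:incidence}
u(z_j) \in W^u(x_j) \;\; (0 \leq j \leq p), \qquad u(\infty) \in W^s(x_\infty).
\end{equation}
We use the following moduli spaces of maps $u: C \to M$, in a given total class $A$. Each has a parameter space $T$.
\begin{itemize} \itemsep.4em
\item[(a)] \emph{The Steenrod operation.} Solutions of $\bar\partial_J u = \nu_w$ and \eqref{eq:incidence}, with $w$ in $T = \Delta_m$ or $T = s\Delta_{m-2}$.
\item[(b)] \emph{The product with $a$.} Solutions of $\bar\partial_J u = \mu$, with $u(0) \in W^u(x_0)$, $u(1) \in \Omega$ and $u(\infty) \in W^s(x_\infty)$. Here $T$ is a point.
\item[(c)] \emph{The sliding family.} Solutions of \eqref{eq:sum} and \eqref{eq:incidence}, with $(w,v)$ in $T = R(\Delta_m)$ or one of its faces.
\item[(d)] \emph{Joined pairs.} Pairs $(u_-,u_+)$, one of type (a) and one of type (b), where the conditions on $u_-(\infty)$ and $u_+(0)$ are replaced by $u_+(0) = \varphi_\ell(u_-(\infty))$. Here $(\ell,w) \in T = [0,\infty) \times \Delta_m$.
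\end{itemize}
The expected dimension is $\dim T + 2c_1(A) + |x_\infty| - \sum_{j \neq \infty} |x_j|$, minus two if there is an $\Omega$-condition.

To understand (c) as $v \to 0,\infty$, apply Gromov's graph construction in two variables. Give $X = C \times C \times M$ the almost complex structure
\begin{equation} \label{eq:graph}
J_w(\xi,\xi',\eta) = \big(i\xi,\; i\xi',\; J\eta - 2J\nu_w(\xi) - 2J\mu(\xi')\big),
\end{equation}
where $\nu_w$ uses the first coordinate $z$, and $\mu$ the second coordinate $z'$. It is tamed by $\omega$ plus a large multiple of the area forms of the two spheres, and it does not depend on $v$. The equation in \eqref{eq:sum} says that $z \mapsto (z,z/v,u(z))$ is a $J_w$-holomorphic sphere, lying over the curve $C_v = \{z = vz'\}$. The limits of those curves are
\begin{equation}
C_0 = (\{0\} \times C) \cup (C \times \{\infty\}), \qquad
C_\infty = (C \times \{0\}) \cup (\{\infty\} \times C).
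\end{equation}
The incidence conditions sit over $(0,0)$, $\{z=z_j\}$ for $1 \leq j \leq p$, $(\infty,\infty)$ and $\{z'=1\}$, hence stay away from the nodes. It follows that \emph{a solution over $v=0$ is a joined pair with $\ell=0$ and $u_-$ of type (b), and a solution over $v=\infty$ is a joined pair with $\ell=0$ and $u_+$ of type (b).}

\subsection{}
We use three standard results.
\begin{itemize} \itemsep.4em
\item \emph{Gromov compactness} \cite[Chapter 5]{ms}. For a convergent sequence of tame almost complex structures on a closed symplectic manifold, any sequence of marked holomorphic spheres of bounded energy has a subsequence converging to a stable map. Homology classes and values at marked points pass to the limit.
\item \emph{Morse compactness and gluing} \cite{schwarz, pss}. Flow segments and half-lines converge, after passing to a subsequence, to broken ones. A regular isolated once-broken configuration is the limit of exactly one end of the unbroken moduli space.
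\item \emph{Gluing at a node} \cite[Chapter 10]{ms}, \cite[Section 6]{ruan-tian}. Take inhomogeneous equations on two spheres, unperturbed near the node, with incidence conditions away from it. Allow these to depend smoothly on finitely many parameters, which count as unknowns. Near a regular isolated nodal solution, the equation on the connected sum has exactly one solution for each small real gluing parameter $\epsilon>0$. That solution is regular, has the same sign, and depends continuously on $\epsilon$. (Locally, the parameters can be viewed as a constant map to an extra factor of the target.)
\end{itemize}

A \emph{degenerate solution} is one in which at least one of the following occurs: the parameters lie in the boundary of the compactified $T$ (including $\ell=\infty$); a flow line is broken; or there are trees of $J$-holomorphic bubbles, onto which marked points and nodes may have moved. The components that are not bubbles are called principal.

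\begin{proposition} \label{th:compact}
For generic $(\nu,\mu)$, the spaces (a)--(d) are regular. Those of dimension at most zero are finite and admit no degenerate solutions. Each one-dimensional space is the interior of a compact one-manifold. Its boundary consists of the solutions with one once-broken half-line, and the solutions over the codimension one faces of $T$.
\end{proposition}

\begin{proof}
\emph{Transversality.} Fix a stratum of $T$. Consider the principal components alone, with the map that evaluates them at finitely many distinct points, one of which may be allowed to move. For generic $(\nu,\mu)$, this space is regular, and evaluation is transverse to any prescribed countable set of smooth maps into the relevant power of $M$. Indeed, since $\tau$ acts freely, $\nu_w$ can be varied arbitrarily on an open part of the component that carries it. The same holds independently for $\mu$. An element in the cokernel of the universal linearised problem, with evaluation included, must vanish on those open sets, hence everywhere by unique continuation. The Sard--Smale theorem now applies.

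\emph{Limits.} Apply Gromov compactness to \eqref{eq:graph} in case (c), and to the usual graphs in $C \times M$ otherwise. A limit has one principal component over each component of the limiting domain, and all its other components lie in fibres $M$. So every sequence of solutions has a subsequence converging to a possibly degenerate solution. There are finitely many splittings of $A$ in (d), since the areas of both parts are bounded below, hence also above.

\emph{Bubbles.} Suppose that a degenerate solution has a nonconstant bubble, and that the expected dimension is $\delta \leq 1$. Assume for now that $v \notin \{z_1,\dots,z_p\}$. A bubble tree which carries a marked point, or which lies between a principal component and the node or flow segment, joins two points of $M$. (If the flow segment is constant, set $\ell=0$ and regard the adjacent trees as one.) If those two points differ, replace the tree by a shortest chain between them, made from the simple spheres underlying its components. By minimality, that chain is simple. Discard all other bubbles. Since spheres have $c_1 \geq 0$, the total Chern number has not increased.

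If a chain remains, the resulting configuration lies in a space of dimension at most $\delta-2$, because a chain of length $l$ costs $2l$ dimensions. If none remains, the principal components satisfy all the conditions by themselves. One of them also meets a simple sphere, of class $B$ say, which underlies a discarded bubble. Such spheres with one marked point form a space of dimension $2n+2c_1(B)-4$, and the meeting point on $C$ adds at most two parameters. The dimension is therefore at most
\[
(\delta - 2c_1(B)) + (2c_1(B)-4) + 2 = \delta-2.
\]
In both cases, we have a fibre product of the space of principal components with a manifold supplied by Assumption \ref{th:generic}. By the first step it is regular, hence empty. Broken flow lines and boundary strata only lower the dimension further. For $\ell=\infty$, this uses the fact that the two halves are constrained to $W^s(y)$ and $W^u(y')$, where $y=y'$ or $|y|<|y'|$.

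Now suppose that $v=z_j$. Omit the $\Omega$-condition. By \eqref{eq:collision}, the expected dimension is still at most $\delta$, so the same argument excludes nonconstant bubbles. Without those, we would have $u(z_j) \in W^u(x_j) \cap \Omega$, and the dimension is at most $\delta-2$. So $v=z_j$ does not occur.

\emph{Ends.} Each breaking lowers the dimension by at least one, and passing to a stratum of $T$ lowers it by the codimension. This leaves only the listed degenerations. At faces with $v \in \bC^*$ or $\ell<\infty$, the problem depends smoothly on the parameters up to the boundary, and the implicit function theorem provides a boundary chart. Broken lines, including $\ell=\infty$, are covered by Morse gluing. On the faces $v=0,\infty$ of (c), we have $w_0 \neq 0$. After rotating $z$ by $w_0/|w_0|$, the curve $C_v$ becomes $\{z = |v|z'\}$. For $|v|$ small or large, $\nu_w$ and $\mu_v$ have disjoint supports. So \eqref{eq:sum} is the connected sum equation with $\epsilon = |v|^{\pm 1}$, and gluing at the node applies.
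\end{proof}

\section{The operations} \label{sec:operations}

This section turns the moduli spaces into maps, and recalls the definition of $Q\Sigma_b$.

\subsection{}
Let $(\CM^*,d)$ be the Morse complex over $\bF_p$, and represent $b$ by a homogeneous cocycle. Count isolated solutions, with $x_0$ as input, $x_\infty$ as output, and $b$ inserted multilinearly at each of $z_1,\dots,z_p$. The linearised Cauchy--Riemann operators have even index and canonical orientations. Hence the orientation of $T$, placed before those of the inputs, determines the signs. This gives an endomorphism $\phi_T$ of $\CM^*$. Since $db=0$, Proposition \ref{th:compact} yields
\begin{equation} \label{eq:stokes}
[d,\phi_T] := d\phi_T - (-1)^{\dim T}\phi_T\, d = \phi_{\partial T}.
\end{equation}

\begin{lemma} \label{th:cancel}
The faces lying over $\partial\Delta_m$ contribute zero to \eqref{eq:stokes}.
\end{lemma}

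\begin{proof}
We have $\sigma^*\nu_w = \nu_{\tau w}$ and $\sigma^*\mu_v = \mu_{\zeta^{-1}v}$. Therefore
\[
(w,v,u) \longmapsto (\tau w,\, \zeta^{-1}v,\, u \circ \sigma)
\]
takes solutions to solutions, and it preserves $w_0v$ and $\rho$. (In (a), omit $v$. In (d), rotate only the component of type (a).) It permutes the conditions at $z_1,\dots,z_p$ cyclically, with the corresponding Koszul sign. This fixes $b^{\otimes p}$, because $(-1)^{(p-1)|b|} = 1$ in $\bF_p$. So all the cells $\tau^j\Delta_{m-1}$ contribute equally, and their coefficients in \eqref{eq:cells} add up to zero mod $p$.
\end{proof}

\subsection{}
Write $\Sigma_A(T)$, $P_A$ and $\Phi_A(T)$ for the maps obtained from (a), (b) and (c). The chain map $P_A$ is the usual Morse-theoretic definition of $c \mapsto a \ast_A c$. By Lemma \ref{th:cancel}, $\Sigma_A(\Delta_m)$ induces a map $\Sigma^m_A$ on cohomology. This does not depend on $\nu$, by the same argument applied to $T = [0,1] \times \Delta_m$ and a path of choices. Since $w \mapsto \nu_{s(w)}$ is again an equivariant family,
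\begin{equation} \label{eq:shift}
\Sigma_A(s\Delta_{m-2}) \text{ induces } \Sigma^{m-2}_A.
\end{equation}
If $\omega(A) \leq 0$ and $A \neq 0$, then $\Sigma^m_A$ and $\ast_A$ vanish, since for small inhomogeneous terms there are no solutions. The quantum Steenrod operation is the $\Lambda[[t,\theta]]$-linear extension of
\begin{equation} \label{eq:definition}
Q\Sigma_b(c) = (-1)^{|b||c|} \sum_{A,k} q^A \Big( \Sigma^{2k}_A(c) + (-1)^{|b|+|c|}\, \Sigma^{2k+1}_A(c)\,\theta \Big) (-t)^k.
\end{equation}

\begin{remark}
We normalise $t$ as in \cite[Section 2b]{sw}, so that $\langle t^k,\Delta_{2k}\rangle = \langle t^k\theta,\Delta_{2k+1}\rangle = (-1)^k$. This accounts for the factor $(-t)^k$ in \eqref{eq:definition}. The corresponding formula in \cite[Section 4a]{sw} does not display that sign, which matters for odd $p$. With our orientations, expanding in $t^k$ instead gives an operation that commutes with $t\partial_a - a\ast{}$; that is the convention of \cite{lee-flat}. The identity \eqref{eq:main} covers both versions.
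\end{remark}

\section{Proof of Theorem \ref{th:main}}

Fix $A$ and $m$. We first evaluate the face $w_0=0$, and then read off \eqref{eq:main} from Lemma \ref{th:boundary}.

\begin{lemma} \label{th:divisor}
One can choose $\Omega$ and generic $(\nu,\mu)$ so that $\Phi_A(s\Delta_{m-2} \times \bC^*)$ is a chain map inducing $(a \cdot A)\,\Sigma^{m-2}_A$.
\end{lemma}

\begin{proof}
Start with a generic $\nu^0$. Let $F$ be the finite set of isolated solutions $(w,u)$ of (a) over $s\Delta_{m-2}$, in class $A$. Choose $\Omega$ so that, in addition to Assumption \ref{th:generic}, each of these $u$ is transverse to $\Omega$ and satisfies $u(0),u(\infty) \notin \Omega$.

For $(\nu,\mu) = (\nu^0,0)$, the solutions of (c) over $s\Delta_{m-2} \times \bC^*$ of expected dimension zero are the triples with $(w,u) \in F$ and $v \in u^{-1}(\Omega)$. They are regular, and each has the sign of $(w,u)$ times the local intersection sign. Their count is therefore $(a \cdot A)\,\Sigma_A(s\Delta_{m-2})$, formed using $\nu^0$.

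This count is unchanged for $(\nu,\mu)$ near $(\nu^0,0)$. To see that, take a Gromov limit in $X$ of solutions for data converging to $(\nu^0,0)$. When $\mu=0$, the projection $X \to C \times M$ that forgets $z'$ is holomorphic. It turns the limit into a possibly degenerate solution of (a), of expected dimension zero. By Proposition \ref{th:compact}, that is an element $(w,u)$ of $F$, and any other components are constant in $M$. The $\Omega$-condition then reads $u(v) \in \Omega$, which forces $v \in \bC^*$. So the limit is one of the regular solutions above, and the implicit function theorem gives a sign-preserving bijection between solutions. Choose generic $(\nu,\mu)$ in this neighbourhood, and use \eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Use the data from Lemma \ref{th:divisor}. Let $H = \Phi_A(R(\Delta_m))$. Let $K^0$ count the joined pairs with $u_-$ of type (b), and $K^\infty$ those with $u_+$ of type (b). Let $N^0$ and $N^\infty$ be the corresponding counts for $\ell=0$, which are also the counts over the faces $v=0$ and $v=\infty$ of $R(\Delta_m)$. By \eqref{eq:boundary}, \eqref{eq:stokes} and Lemma \ref{th:cancel},
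\begin{equation}
\begin{aligned}
{}[d,H] &= N^\infty - N^0 - \Phi_A(s\Delta_{m-2} \times \bC^*), \\
[d,K^0] &= \textstyle\sum_{A_1+A_2=A} \Sigma_{A_2}(\Delta_m)\, P_{A_1} - N^0, \\
[d,K^\infty] &= \textstyle\sum_{A_1+A_2=A} P_{A_1}\, \Sigma_{A_2}(\Delta_m) - N^\infty.
\end{aligned}
\end{equation}
The compositions come from $\ell=\infty$, and carry no Koszul signs because $P_{A_1}$ is even. Hence $H + K^\infty - K^0$ is a chain homotopy between the two sides of \eqref{eq:main}. This proves that identity for all $A$ and $m$.

The signs in \eqref{eq:definition} are unchanged when $c$ is replaced by $a \ast_{A_1} c$, and the shift from $m-2$ to $m$ contributes a factor $-t$. Summing \eqref{eq:main} over $A$ and $m$ therefore gives
\begin{equation}
a \ast Q\Sigma_b(c) - Q\Sigma_b(a \ast c) = -t\,\partial_a Q\Sigma_b(c) \qquad \text{for } c \in H^*(M;\bF_p).
\end{equation}
So the commutator of $\nabla_a$ and $Q\Sigma_b$ vanishes on $H^*(M;\bF_p)$. By the Leibniz rule, that commutator is $\Lambda[[t,\theta]]$-linear, hence it is zero.
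\end{proof}

\end{document}
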